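# Quantum Corrections to Theta Dependence in Holographic Yang-Mills

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\theta$ dependence of Witten's holographic Yang-Mills model is studied beyond the classical approximation. The scaling rule proposed by Bigazzi, Cotrone and Sisca is first derived for a class of classical observables and extended to CP-odd operators. The string tension is then computed through two loops, exactly in $\theta$, by quantizing the flux tube as a wrapped M2-brane. The rule fails at the first quantum order. In the planar limit the one-loop term is independent of $\theta$, and the two-loop term is new even at $\theta=0$. At finite gauge coupling the corrections are given by polylogarithms which sum contributions of all genera, up to one undetermined constant at genus one. Finally, the flux tube is shown to carry a CP-odd self-intersection term, whose coefficient is found in closed form.

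## 1 Introduction and results

Witten's model [1] describes a confining $SU(N_c)$ gauge theory by means of D4-branes on a supersymmetry breaking circle of radius $1/M_{KK}$. The $\theta$ angle is the holonomy of the Ramond-Ramond one-form [2], and its backreaction on the geometry is known [3, 4]. Lattice studies of the spectrum reach order $\theta^2$ [5]. At large $N_c$ and large 't Hooft coupling $\lambda_4$, the model gives the full dependence on

$$\Theta=\frac{\lambda_4}{4\pi^2}\,\frac{\theta+2\pi k}{N_c},$$

where the integer $k$ labels the vacuum branch.

Bigazzi, Cotrone and Sisca [6] computed several observables in the classical approximation. They noticed that the CP-neutral ones follow from their $\theta=0$ values by the substitution

$$M_{KK}\to\frac{M_{KK}}{\sqrt{1+\Theta^2}},\qquad \lambda_4\to\frac{\lambda_4}{1+\Theta^2}. \tag{1.1}$$

They proposed this as a general rule for CP-neutral observables and left the CP-odd case open. Applying it to the one-loop string tension found at $\theta=0$ in [7], they predicted

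$$T_s^{\rm rule}=\frac{2\lambda_4M_{KK}^2}{27\pi}\left[\frac1{(1+\Theta^2)^2}-\frac{\epsilon}{1+\Theta^2}\right],\qquad \epsilon\equiv\frac{27\log2}{4\lambda_4}. \tag{1.2}$$

Stringy effects at finite $\theta$ have since been studied for the Hagedorn temperature [8]. For the tension, we know of no result beyond the planar, one-loop, $\theta=0$ calculation of [7].

Our main result is the tension through two loops. In the planar limit it reads

$$\boxed{\,T_s=\frac{2\lambda_4M_{KK}^2}{27\pi}\left[\frac1{(1+\Theta^2)^2}-\epsilon-\frac{\epsilon^2}{6}(1+\Theta^2)(1+9\Theta^2)+O(\epsilon^3)\right].}\tag{1.3}$$

The second term disproves (1.2). The third is the last one unaffected by the $\alpha'^3$ corrections to the background. Equation (3.12) extends (1.3) to finite $\lambda_4/N_c$.

The reason for both the success and the failure of the rule is geometric. In eleven dimensions, $\theta$ twists the identification along the M-theory circle [9, 4], and this twist was suggested in [6] as the origin of (1.1). We show that the rule holds for classical configurations invariant along the M-theory torus, since they cannot detect the twist. For these it extends to $\mathrm{Tr}F\tilde F$, provided one rotates the operators by the angle $2\arctan\Theta$. Quantum fluctuations travel around the circle and do detect the twist.

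The same fluctuations generate a CP-odd term. A worldsheet with signed self-intersection number $\nu$ is weighted by $e^{i\vartheta\nu}$, where in the planar limit

$$\vartheta=4\arctan\Theta. \tag{1.4}$$

Such a term was proposed for the QCD string in [10] and obtained in an Abelian model in [11]. See [12] for the related subject of worldsheet axions in holography.

Our method is the semiclassical quantization of the supermembrane [13], whose use for non-planar corrections was developed in [14]. Two-loop membrane calculations have been carried out in flat space and for supersymmetric AdS configurations [15–17]. The absence of cubic vertices was exploited in those works, and a perfect-square structure similar to (3.10) appears in [17].

We adopt the same quantization prescription: the action of [13], with power divergences removed analytically. Local corrections to that action are taken to start no earlier than those in the bulk, at relative order $l_{11}^6$. Within this framework one number remains undetermined, the constant $c$ in (3.12). It affects neither (1.3) nor (1.4).

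Section 2 presents the background and Section 3 the observables. The two-loop contractions are in Appendix A.

## 2 The theta-backreacted background in eleven dimensions

In the conventions of [6], the type IIA solution is

$$ds_{10}^2=\Big(\frac uR\Big)^{3/2}\Big[\sqrt{H_0}\,dx_\mu dx^\mu+\frac{f\,dx_4^2}{\sqrt{H_0}}\Big]+\Big(\frac Ru\Big)^{3/2}\sqrt{H_0}\Big[\frac{du^2}f+u^2d\Omega_4^2\Big],$$

$$e^\phi=g_s\Big(\frac{uH_0}R\Big)^{3/4},\qquad C_1=\frac{\Theta f}{g_sH_0}dx_4,\qquad F_4=3R^3\omega_4. \tag{2.1}$$

Here $f=1-u_0^3/u^3$ and $H_0=(1+\Theta^2f)/(1+\Theta^2)$. The radius is fixed by $R^3=\pi N_cl_{11}^3$, with $l_{11}^3=g_sl_s^3$. We define

$$\alpha=\arctan\Theta,\qquad \mu=M_{KK}\cos\alpha,$$

so that regularity gives $u_0=4R^3\mu^2/9$. The M-theory coordinate $y$ has radius $g_sl_s=\lambda_4/(2\pi N_cM_{KK})$. Fermions are periodic along $y$ and antiperiodic along $x_4$.

The torus part of the uplifted metric is $u/R$ times

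$$\frac f{H_0}dx_4^2+H_0\Big(dy-\frac{\Theta f}{H_0}dx_4\Big)^2=f\Big(\frac{dx_4}{\cos\alpha}-\sin\alpha\,dy\Big)^2+\cos^2\!\alpha\,dy^2.$$

Set $z=y\cos\alpha$, $\chi=M_{KK}x_4-\mu y\sin\alpha$ and $u^3=u_0^3\cosh^2\mu\rho$. The metric becomes that of the $AdS_7$ soliton times $S^4$:

$$ds_{11}^2=\Big(\frac{2R\mu}3\Big)^2\left\{\cosh^{2/3}\!\mu\rho\,\Big[dx_\nu dx^\nu+dz^2+\frac{\tanh^2\mu\rho}{\mu^2}d\chi^2\Big]+d\rho^2+\frac{9}{4\mu^2}d\Omega_4^2\right\}. \tag{2.2}$$

The $x_4$ circle is the contractible circle $\chi\sim\chi+2\pi$. The $y$ circle gives the identification

$$\chi+i\mu z\sim\chi+i\mu z+2\pi\sigma, \tag{2.3}$$

where

$$\sigma=\sigma_1+i\sigma_2=\frac{\lambda_4}{2\pi N_c}\frac{i-\Theta}{1+\Theta^2}=-\frac1\tau,\qquad \tau\equiv\frac{\theta+2\pi k}{2\pi}+\frac{2\pi iN_c}{\lambda_4}.$$

This is a translation of $z$ by $\ell=2\pi\sigma_2/\mu$, accompanied by a rotation of the $(\rho,\chi)$ disk by $2\pi\sigma_1$. At given $N_c$, the local geometry depends only on $\mu$.

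We work on a fixed branch and expand at large $N_c$ with $\sigma$ fixed. The planar limit of each term is obtained by sending $\sigma\to0$ at fixed $\lambda_4$ and $\Theta=-\sigma_1/\sigma_2$.

## 3 Observables

### 3.1 Classical observables and the scaling rule

Consider a configuration of fields and branes invariant under translations of both $\chi$ and $z$. It lifts to the space with non-compact $z$, and from there it descends to the quotient (2.3) for every $\sigma$. The equations of motion and the regularity conditions are local, so they are unaffected. Any local action evaluated on the configuration is proportional to $\ell$ and independent of $\sigma_1$.

We can therefore set $\sigma_1=0$ at fixed $\mu$ and $\sigma_2$. This gives the $\theta=0$ model with

$$M'_{KK}=\mu,\qquad \lambda_4'=2\pi N_c\sigma_2=\frac{\lambda_4}{1+\Theta^2},$$

which is the rule (1.1).

The argument covers the free energies, the entanglement entropy, and the masses and tree-level couplings of all glueballs without momentum on the torus. It covers the classical flux tube and baryon vertex, which wrap the circle at $\rho=0$. It also survives the addition of local higher-derivative terms. It does not apply to states with momentum along $x_4$, or to strings away from the tip.

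To include CP-odd operators, let the complex structure $\tau(x)$ of the boundary torus vary at fixed area. With $\zeta=y-(\Theta+i)x_4$, the torus metric is

$$\frac{|d\zeta-w\,d\bar\zeta|^2}{1-|w|^2},\qquad w(x)=\frac{\tau(x)-\tau}{\tau(x)-\bar\tau}.$$

The real part of $w$ sources an operator $O_+$ containing $\mathrm{Tr}F^2$. The imaginary part sources $O_-\propto\mathrm{Tr}F\tilde F$.

The corresponding coordinate in the $\theta=0$ model is $z-i\chi/\mu=e^{i\alpha}\zeta$. The classical generating functionals thus obey

$$\mathcal W_\Theta[w;M_{KK},\lambda_4]=\mathcal W_0[e^{2i\alpha}w;M'_{KK},\lambda'_4]. \tag{3.1}$$

This fixes all their correlators at finite $\Theta$. For example,

$$\langle O_+O_-\rangle_\Theta=\tfrac12\sin4\alpha\,\big(\langle O_-O_-\rangle'_0-\langle O_+O_+\rangle'_0\big),$$

where the primes denote the substitution (1.1). In particular, classical glueball couplings obey the parity selection rules of $\theta=0$ at every $\Theta$. The mixing without mass shifts found in the probe approximation in [18] is consistent with this picture.

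### 3.2 The flux tube spectrum

The area term of a large Wilson loop is the energy of an M2-brane extended along $(x^0,x^1,z)$ at $\rho=0$. Absorbing the prefactor of (2.2), its tension is

$$\mathcal T=\frac{(2R\mu/3)^3}{4\pi^2l_{11}^3}=\frac{2N_c\mu^3}{27\pi}.$$

The classical string tension is then

$$T_0=\mathcal T\ell=\frac{4N_c}{27}\mu^2\sigma_2=\frac{2\lambda_4M_{KK}^2}{27\pi(1+\Theta^2)^2}, \tag{3.2}$$

in agreement with [6].

In static gauge there are eight transverse bosons $\Phi^I$. Two of them, $X$, lie in Minkowski space and four, $Y$, lie on the sphere. The last two are $W^1+iW^2=\rho e^{i\chi}$. We fix kappa symmetry by $\Gamma\psi=\psi$, where $\Gamma$ is the product of the three unit gamma matrices tangent to the membrane, with the sign for which the kinetic term survives. This leaves eight three-dimensional Majorana fermions.

The volume element is $\cosh\mu\rho$. The supercovariant derivative along the unperturbed membrane is $D_a=\partial_a+\frac\mu6\Gamma_a\gamma$, where $\gamma$ is the product of the four sphere gamma matrices. The quadratic Euclidean Lagrangian, in units of $\mathcal T$, is therefore

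$$\mathcal L_2=\tfrac12(\partial\Phi)^2+\tfrac12\mu^2W^2+2\bar\psi\big(\Gamma^a\partial_a+\tfrac\mu2\gamma\big)\psi. \tag{3.3}$$

A field of charge $j$ under rotations of the disk has mass $|j|\mu$. The multiplicities, counted negatively for fermions, are

$$d_0=6,\qquad d_{\pm1/2}=-4,\qquad d_{\pm1}=1.$$

By (2.3), such a field acquires the phase $e^{2\pi ij\sigma_1}$ under $z\to z+\ell$. Fermions get no further sign, since they are periodic along $y$. Hence $p_z=\mu(n+j\sigma_1)/\sigma_2$ with $n\in\mathbb Z$, and the two-dimensional masses are

$$m_{n,j}=\frac\mu{\sigma_2}|n+j\sigma|=M_{KK}\,|n\tau-j|. \tag{3.4}$$

The $n=0$ modes are those of the type IIA string. Their masses $0$, $M_{KK}/2$ and $M_{KK}$ do not depend on $\Theta$, and they coincide with those found at $\theta=0$ in [7]. The twist exactly compensates the decrease of $\mu$.

### 3.3 The string tension at one loop

The one-loop correction is

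$$T_1=-\frac1{8\pi}\int_0^\infty\frac{dt}{t^2}\sum_{n,j}d_j\,e^{-tm_{n,j}^2}.$$

The sum over $j$ is a fourth finite difference. It cancels the divergences at each $n$, and the integral of its absolute value is $O(n^{-2})$. We can thus integrate level by level:

$$T_1=-\frac{M_{KK}^2}{8\pi}\sum_n\sum_jd_j\,|n\tau-j|^2\log|n\tau-j|^2. \tag{3.5}$$

For a closed form, introduce

$$L_2(q)=\mathrm{Im}\big[\mathrm{Li}_2(q)-\log|q|\,\mathrm{Li}_1(q)\big],\qquad L_3(q)=\mathrm{Re}\big[\mathrm{Li}_3(q)-\log|q|\,\mathrm{Li}_2(q)\big].$$

They obey the duplication formula $L_s(q^2)=2^{s-1}[L_s(q)+L_s(-q)]$. Now Poisson resum over $n$ and use

$$\int_0^\infty dt\,t^{-5/2}e^{-tm^2-r^2/4t}=\frac{4\sqrt\pi}{r^3}(1+mr)e^{-mr}.$$

Up to power divergences which cancel in the sum over $j$, one degree of freedom with three-dimensional mass $m$ and twist angle $\beta$ contributes

$$e(m,\beta)=-\frac{\ell m^3}{12\pi}-\frac{L_3(e^{-m\ell+i\beta})}{2\pi\ell^2}. \tag{3.6}$$

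With $q=-e^{i\pi\sigma}$, define

$$P_1=\frac1{2\pi}\log\Big|2\cos\frac{\pi\sigma}2\Big|,\qquad P_2=\frac{L_2(q)}{2\pi^2\sigma_2},\qquad P_3=\frac{\sigma_2}6+\frac{L_3(q)+\frac34\zeta(3)}{\pi^3\sigma_2^2}. \tag{3.7}$$

The first two functions will appear at two loops. Summing (3.6) over $j$ with the duplication formula gives

$$T_1=-\mu^2P_3(\sigma).$$

The rule (1.1) would require this to be independent of $\sigma_1$, which it is not.

The genus expansion follows from (3.5). For $h\geq1$, the coefficient of $j^{2h+2}$ in $|v-j|^2\log|v-j|^2$ is

$$\frac1{2h+1}\,\mathrm{Re}\Big[\frac{\bar v}{(h+1)v^{2h+1}}-\frac1{hv^{2h}}\Big].$$

Setting $v=n\tau$ and using $\sum_jd_jj^{2h+2}=2(1-4^{-h})$, we find

$$T_1=-\frac{M_{KK}^2}{2\pi}\left\{\log2-\sum_{h\ge1}\frac{(-1)^h(1-4^{-h})\zeta(2h)}{2h+1}\Big[\frac{\cos2h\alpha}h+\frac{\cos(2h+2)\alpha}{h+1}\Big]\Big(\frac{\lambda_4\cos\alpha}{2\pi N_c}\Big)^{2h}\right\}. \tag{3.8}$$

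The series converges for $|\tau|>1$. Its first terms are

$$T_1=-\frac{M_{KK}^2}{2\pi}\left[\log2+\frac{\lambda_4^2}{192N_c^2}\,\frac{3-6\Theta^2-\Theta^4}{(1+\Theta^2)^3}+\dots\right].$$

At $\Theta=0$ the planar term reproduces [7].

### 3.4 The string tension at two loops

The rotation $\Phi^I\to-\Phi^I$ of all eight transverse directions preserves the background and the gauge conditions. It acts on $\psi$ by an overall sign, so there are no cubic vertices. The two-loop energy is therefore the free-field expectation value of the quartic Lagrangian $\mathcal L_4$.

Set $\mu=1$ and define

$$\big(G_j,\;J_j,\;S_j^{ab}\big)=\frac1\ell\sum_n\int\frac{d^2p}{(2\pi)^2}\,\frac{\big(1,\;p_z,\;p^ap^b\big)}{p^2+j^2},\qquad p_z=\frac{n+j\sigma_1}{\sigma_2}, \tag{3.9}$$

where $p^2$ includes $p_z^2$. In three dimensions these integrals have no ultraviolet poles. Polynomials integrate to zero, so $\mathrm{tr}\,S_j=-j^2G_j$.

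With $B=6S_0+2S_1$, and factors of $\mathcal T$ removed, Appendix A gives the following contributions.

| Vertices | Contribution to $\langle\mathcal L_4\rangle$ |
|---|---|
| $\Phi^4$ | $-\frac14\mathrm{tr}B^2+\frac13G_1^2-\frac23J_1^2$ |
| $\Phi^2\psi^2$ | $4\,\mathrm{tr}(BS_{1/2})-\frac23G_1G_{1/2}+\frac83J_1J_{1/2}$ |
| $\psi^4$ | $-16\,\mathrm{tr}S_{1/2}^2+\frac13G_{1/2}^2-\frac83J_{1/2}^2$ |

They combine into three squares:

$$\langle\mathcal L_4\rangle=-\tfrac14\mathrm{tr}(B-8S_{1/2})^2+\tfrac13(G_1-G_{1/2})^2-\tfrac23(J_1-2J_{1/2})^2. \tag{3.10}$$

This is a strong check of the calculation. The separate quantities $\ell G_j$, $\ell J_j$ and $\ell S_j$ diverge as $\ell\to0$, and would produce logarithms and powers of $N_c$ in the planar limit. Their cancellation requires six relations among the nine coefficients in the table. None was imposed, and all six hold.

To evaluate (3.10), differentiate (3.6), using $\ell G=m^{-1}\partial_me$ and $J=\partial_\beta e$. For $j>0$ this gives

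$$\ell G_j=-\frac1{2\pi}\log|2\sin\pi j\sigma|,\qquad J_j=\frac{L_2(e^{2\pi ij\sigma})}{2\pi\ell^2}.$$

Integration by parts gives $\ell S^{00}=\ell S^{11}=-e$, and the trace relation then fixes $S^{zz}$. Thus

$$\ell(G_1-G_{1/2})=-P_1,\qquad \ell(J_1-2J_{1/2})=P_2,$$

$$\ell(B-8S_{1/2})=\mathrm{diag}(P_3,\,P_3,\,2P_1-2P_3). \tag{3.11}$$

The two-loop tension is $\ell\langle\mathcal L_4\rangle/\mathcal T=\ell^2\langle\mathcal L_4\rangle/T_0$, of order $1/N_c$ at fixed $\sigma$. Three other effects can enter at this order:

- the eight-derivative correction to the background, of relative size $(l_{11}/R)^6\sim N_c^{-2}$;
- local terms on the membrane of the same relative size;
- tree-level exchange of bulk fields between points of the membrane, of order $N_c^2/N_c^3$.

All three are classical effects of a configuration invariant along the torus. By Section 3.1 their sum is $c\,\mu^2\sigma_2/N_c$, with $c$ a pure number which we do not compute. Bulk loops first contribute to the tension at order $N_c^{-2}$. Restoring $\mu$, we obtain

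$$\boxed{\,T_s=T_0-\mu^2P_3-\frac{\mu^4}{T_0}\Big[\frac{P_3^2}2+(P_3-P_1)^2+\frac{2P_2^2}3-\frac{P_1^2}3\Big]+c\,\frac{\mu^2\sigma_2}{N_c}+O(N_c^{-2}).}\tag{3.12}$$

The term containing $c$ is proportional to $\lambda_4/N_c^2$, so it contributes only at genus one.

In the planar limit $L_2(q)=-\pi\sigma_1\log2+O(|\sigma|^2)$. Together with (3.7) and (3.8), this gives

$$(P_1,P_2,P_3)\to\frac{\log2}{2\pi}\,\big(1,\;\Theta,\;1+\Theta^2\big).$$

The square bracket in (3.12) tends to

$$\frac{\log^22}{4\pi^2}\Big[\frac{(1+\Theta^2)^2}2+\Theta^4+\frac{2\Theta^2}3-\frac13\Big]=\frac{\log^22}{24\pi^2}(1+\Theta^2)(1+9\Theta^2).$$

Since $\mu^4/T_0=27\pi M_{KK}^2/2\lambda_4$, this yields (1.3).

Keeping only $n=0$ in the three convergent combinations (3.11) gives the same limit. Thus (1.3) comes entirely from the modes of the type IIA string. This is not automatic, since the non-zero modes do matter in the $AdS_2$ problem studied in [19]. The terms of (1.3) become comparable when $|\Theta|\sim\lambda_4^{1/4}$, which is where the curvature reaches the string scale [4].

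For comparison with the lattice, set $k=0$ and write $T_s(\theta)=T_s(0)[1+\bar s_2\theta^2/N_c^2+\dots]$. Then

$$\bar s_2=-\frac{\lambda_4^2}{8\pi^4}\big[1+\epsilon+2\epsilon^2+O(\epsilon^3)\big].$$

Both corrections reinforce the negative sign seen on the lattice. The rule would have given $\epsilon/2$ in place of $\epsilon$.

Planar supergravity glueball masses are not corrected before order $\epsilon^3$. The ratio of $\bar s_2$ to the analogous glueball coefficient is therefore $4(1+\epsilon+2\epsilon^2+\dots)$. The lattice estimates of [5] give about 3, with an uncertainty of about 1. The corrections move away from this central value, although quantitative agreement is not expected while the Kaluza-Klein modes remain coupled.

### 3.5 The worldsheet theta angle

Let the membrane wrap $\Sigma\times S^1_z$, with $\Sigma$ a closed oriented surface immersed in Euclidean $\mathbb R^4$. By Whitney's formula, the Euler number of its normal bundle is $-2\nu$. We compute the phase obtained by integrating out the fermions.

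The modes with $j=1/2$ form four Dirac fermions at each level $n$. Those with $j=-1/2$ are their conjugates. The kinetic operator is

$$\mathcal D_\Sigma+ip_z\Gamma_z+\tfrac\mu2\gamma,$$

where $\mathcal D_\Sigma$ is the Dirac operator coupled to the normal bundle and $\Gamma_z$ is the two-dimensional chirality.

The gauge condition fixes the transverse $SO(8)$ chirality. This ties $\gamma$ to the charge $s$ under rotations of the normal plane in $\mathbb R^4$. Two fermions have $(\gamma,s)=(1,\frac12)$ and two have $(-1,-\frac12)$, up to a choice of orientation.

Non-zero eigenvalues of $\mathcal D_\Sigma$ come in pairs and give positive factors. The zero modes give

$$\big(\tfrac\mu2\gamma+ip_z\big)^{n_+}\big(\tfrac\mu2\gamma-ip_z\big)^{n_-},\qquad n_+-n_-=-2s\nu,$$

by the index theorem. Overall signs cancel between identical fermions. The phase at level $n$ is therefore

$$\exp\big\{-4i\nu\arg[\sigma_2+i(2n+\sigma_1)]\big\}.$$

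An $SO(8)$-invariant Pauli-Villars regulator has the same mass for both signs of $s$, so it adds no phase. Multiplying the levels $n$ and $-n$ together and using the product formula for $\sinh$, we obtain $e^{i\vartheta\nu}$ with

$$\vartheta=-4\arg\sinh\frac{\pi(\sigma_2+i\sigma_1)}2 \pmod{2\pi}. \tag{3.13}$$

The overall sign depends on the orientation convention. The planar limit is (1.4), which for small $\theta$ and $k=0$ becomes $\vartheta\simeq\lambda_4\theta/(\pi^2N_c)$. The parity which survives classically in Section 3.1 is thus broken on the flux tube at one loop.

## 4 Conclusions

The rule of [6] expresses the independence of an observable from the twist $\sigma_1$. It holds for classical configurations invariant along the M-theory torus, and (3.1) extends it to CP-odd sources. It fails for the quantum flux tube, whose tension is given by (3.12), or by (1.3) in the planar limit. The twist also generates the worldsheet angle (3.13).

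The constant $c$ remains to be computed. A calculation at $\theta=0$ with non-compact $z$ would fix it for all couplings. The next planar order requires three worldsheet loops together with the $\alpha'^3$ corrected background.

## A The quartic action and its contractions

We set $\mu=1$. The indices $a,b,c$ run along the membrane and $I,J,K,L$ are transverse to it.

### A.1 Four bosons

Write $W\times dW=W^1dW^2-W^2dW^1$. Near the tip the disk metric is $dW^2-\frac13(W\times dW)^2$, and the warp factor is $1+\rho^2/3+\dots$. With $h_{ab}=\partial_a\Phi^I\partial_b\Phi^I$, the volume element gives

$$\mathcal L_4=\frac{\rho^4}{24}+\frac{\rho^2}{12}(\partial W)^2-\frac16(W\times\partial W)^2+\frac18(\mathrm{tr}\,h)^2-\frac14\mathrm{tr}\,h^2+\dots$$

The omitted terms are of the form $\rho^2(\partial X)^2$, $\rho^2(\partial Y)^2$ and $Y^2(\partial Y)^2$, together with the Wess-Zumino term on $S^4$. Their expectation values vanish by $\mathrm{tr}\,S_0=0$ or by antisymmetry. In particular, the infrared divergent $G_0$ drops out.

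The contractions of $W$ are

$$\langle W^mW^n\rangle=\delta^{mn}G_1,\qquad\langle W^m\partial_zW^n\rangle=\varepsilon^{mn}J_1,\qquad\langle\partial^aW^m\partial^bW^n\rangle=\delta^{mn}S_1^{ab}.$$

They give

$$\langle\rho^4\rangle=8G_1^2,\qquad\langle\rho^2(\partial W)^2\rangle=4J_1^2-4G_1^2,\qquad\langle(W\times\partial W)^2\rangle=6J_1^2-2G_1^2.$$

With $Z=6\,\mathrm{tr}S_0^2+2\,\mathrm{tr}S_1^2$, one also has

$$\langle(\mathrm{tr}\,h)^2\rangle=4G_1^2+2Z,\qquad\langle\mathrm{tr}\,h^2\rangle=\mathrm{tr}B^2+2G_1^2+Z.$$

Adding these terms gives the first row of the table in Section 3.4.

### A.2 Two bosons and two fermions

In a frame adapted to the membrane, the action quadratic in $\psi$ is a Dirac action. It involves the induced metric $g_{ab}$, the normal connection and a mass matrix from $F_4$. We need the expectation values of these three objects at order $\Phi^2$.

The mass matrix changes only through terms containing $\partial Y$. These average to zero, since $S_0$ is symmetric and traceless. The metric gives

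$$\langle\delta g_{ab}\rangle=B_{ab}+\tfrac23G_1\delta_{ab}.$$

The only component of the normal connection with a non-zero average lies in the $W$ plane. In the Cartesian frame the background has $\omega^{12}=\frac12W\times dW$ and $\omega^{am}=\frac13W^mdx^a$. The normal vectors are $n_m=e_m-\partial^aW^me_a+\dots$, so

$$A_b=n_1\cdot\nabla_bn_2=\big(\tfrac12+\tfrac13\big)W\times\partial_bW+\tfrac12\partial^aW\times\partial_b\partial_aW.$$

Hence $\langle A_z\rangle=(\frac53-1)J_1=\frac23J_1$.

For constant $g$ and $A$, the fermion energy density is the momentum sum and integral of

$$-4\log\big[g^{ab}(p-\tfrac12A)_a(p-\tfrac12A)_b+\tfrac14\big].$$

Its first variation is $4\langle\delta g_{ab}\rangle S_{1/2}^{ab}+4\langle A_z\rangle J_{1/2}$, which is the second row.

### A.3 Four fermions

**The action.** Superfields in normal coordinates are obtained by exponentiating a supersymmetry transformation with parameter $\psi$ [20]. With $\Psi$ the gravitino, this transformation is

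$$\delta e^A=2\bar\psi\Gamma^A\Psi,\qquad\delta\Psi=D\psi=(\nabla+e^A\mathcal A_A)\psi,\qquad\delta C_3=-\bar\psi\Gamma_{AB}\Psi\,e^Ae^B.$$

Here $\nabla=d+\frac14\omega^{AB}\Gamma_{AB}$ and

$$\mathcal A_A=\tfrac1{288}\big(\Gamma_A{}^{BCDE}-8\delta_A^B\Gamma^{CDE}\big)F_{BCDE}.$$

In our background $\mathcal A_A=\frac16\Gamma_A\gamma$ along the soliton and $\mathcal A_A=-\frac13\Gamma_A\gamma$ along the sphere.

Let $\Psi_{AB}=2D_{[A}\Psi_{B]}$. Varying the supercovariant four-form and the torsion constraint $de^A+\omega^A{}_Be^B=\bar\Psi\Gamma^A\Psi$ gives

$$\delta F_{ABCD}=-12\,\bar\psi\Gamma_{[AB}\Psi_{CD]},$$

$$\delta\omega_{AB}=-2\big(\overline{\mathcal A_B\psi}\,\Gamma_A+\bar\psi\Gamma_A\mathcal A_B\big)\Psi+e^C\bar\psi\big(\Gamma_A\Psi_{BC}-\Gamma_B\Psi_{AC}-\Gamma_C\Psi_{AB}\big).$$

Set $\Phi=0$. Bilinears with an odd number of transverse gamma matrices vanish. By $\Gamma\psi=\psi$, the Wess-Zumino term has the same variation as the volume term. The Lagrangian is therefore $2\det E-1$, where

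$$E_a{}^b=\delta_a^b+U_a{}^b+\tfrac1{12}\bar\psi\Gamma^b\delta^3\Psi_a+\dots,\qquad U_a{}^b=\bar\psi\Gamma^bD_a\psi.$$

Its quartic part is

$$\mathcal L_4=(\mathrm{tr}\,U)^2-\mathrm{tr}\,U^2+\tfrac16\bar\psi\Gamma^a\delta^3\Psi_a, \tag{A.1}$$

with

$$\delta^3\Psi=\big(\tfrac14\delta^2\omega^{AB}\Gamma_{AB}+\delta^2e^A\mathcal A_A+e^A\delta^2\mathcal A_A\big)\psi.$$

At the tip the sectional curvature is $1$ in the $W$ plane. It is $-\frac13$ between $W$ and each of the five flat directions, and zero between two flat directions. Thus $[D_A,D_B]=\frac12K_{AB}\Gamma_{AB}$, with no sum, where $K_{AB}=\frac{10}9,-\frac29,\frac19$ in these three cases. It vanishes if either index is on the sphere.

Let $K_{ABCD}$ be the sum of $K$ over the six pairs of indices. Then

$$\delta^2F_{ABCD}=-K_{ABCD}\,\bar\psi\Gamma_{ABCD}\psi,$$

$$\delta^2\omega_{AB}=2b_{AB}\,\bar\psi\Gamma_{AB}\gamma D\psi+\tfrac12\sum_Ce^C(K_{AC}+K_{BC}-K_{AB})\,\bar\psi\Gamma_{ABC}\psi.$$

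Here $b_{AB}=-\frac13$ for two soliton indices, $\frac23$ for two sphere indices, and zero otherwise.

A four-form component with $r$ legs along the membrane enters $\Gamma^a\mathcal A_a$ with weight $(1-r)/4$. Terms containing $\Gamma^aD_a\psi$ have zero expectation value. These are $(\mathrm{tr}\,U)^2$, the $\delta^2e$ term and the $b_{ab}$ term. Dropping them leaves

$$\bar\psi\Gamma^a\delta^3\Psi_a=\sum_{I<J}\Big(b_{IJ}N_{IJ}-\tfrac14v_{IJ}V_{IJ}\Big)-\tfrac1{12}(\bar\psi\psi)^2-\tfrac14\sum_{I<J<K<L}K_{IJKL}Q_{IJKL}, \tag{A.2}$$

where

$$v_{IJ}=\tfrac19+K_{zI}+K_{zJ}+2K_{IJ},\qquad N_{IJ}=(\bar\psi\Gamma^a\Gamma_{IJ}\psi)(\bar\psi\Gamma_{IJ}\gamma D_a\psi),$$

$$V_{IJ}=(\bar\psi\Gamma^a\Gamma_{IJ}\psi)(\bar\psi\Gamma_a\Gamma_{IJ}\psi),\qquad Q_{IJKL}=(\bar\psi\Gamma_{IJKL}\psi)^2.$$

**The contractions.** From now on $G$, $J$ and $S$ refer to $j=\frac12$, and $\tilde S$ is the traceless part of $S$. Let $\Gamma_W$ be the suitably oriented product of the two disk gamma matrices. From (3.3),

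$$\Delta=\langle\psi\bar\psi\rangle=\frac G8\gamma+\frac J4\Gamma_z\Gamma_W,$$

$$\Delta_a=\langle D_a\psi\,\bar\psi\rangle=\frac14\tilde S_{ab}\Gamma^b-\frac J8\Big(\delta_{az}-\frac13\Gamma_a\Gamma_z\Big)\gamma\Gamma_W.$$

The identities $\Gamma^b\Gamma_c\Gamma_b=-\Gamma_c$ and $\Gamma^b\Gamma_a\Gamma_c\Gamma_b\Gamma^a=5\Gamma_c$ also give

$$\Delta'=\Gamma^b\langle D_a\psi\,\overline{D_b\psi}\rangle\Gamma^a=-\frac G{24}\gamma+\frac J{36}\Gamma_z\Gamma_W.$$

Spinor traces, denoted by $\mathrm{Tr}$, run over sixteen components. The three Wick contractions of $\mathrm{tr}\,U^2$ are

$$\mathrm{Tr}(\Gamma^b\Delta_a)\,\mathrm{Tr}(\Gamma^a\Delta_b)=16\,\mathrm{tr}S^2-\tfrac13G^2,$$

$$-\mathrm{Tr}(\Gamma^b\Delta_a\Gamma^a\Delta_b)=\tfrac49J^2,\qquad\mathrm{Tr}(\Delta'\Delta)=-\tfrac1{12}G^2-\tfrac19J^2.$$

Their sum is

$$\langle\mathrm{tr}\,U^2\rangle=16\,\mathrm{tr}S^2-\tfrac5{12}G^2+\tfrac13J^2. \tag{A.3}$$

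For (A.2) we use

$$\langle(\bar\psi M\psi)(\bar\psi M'\psi)\rangle=\mathrm{Tr}(M\Delta)\,\mathrm{Tr}(M'\Delta)-2\,\mathrm{Tr}(M\Delta M'\Delta),$$

replacing the last $\Delta$ in each term by $\Delta_a$ for $N_{IJ}$.

For a set of transverse indices, let $\eta_Y$ be $(-1)$ to the number of $Y$ indices, and define $\eta_W$ likewise. Let $\delta_{WW}$ equal one for the pair $WW$ and zero otherwise, with similar notation for quadruples. Then

$$\langle(\bar\psi\psi)^2\rangle=-\tfrac12G^2+2J^2,\qquad\langle N_{IJ}\rangle=\big(\tfrac43\eta_W-\tfrac{16}3\delta_{WW}\big)J^2,$$

$$\langle V_{IJ}\rangle=\tfrac32\eta_YG^2+(2\eta_W+16\delta_{WW})J^2,$$

$$\langle Q_{IJKL}\rangle=\big(4\delta_{YYYY}+4\delta_{XXWW}-\tfrac12\eta_Y\big)G^2+2\eta_WJ^2.$$

The $XXWW$ term arises because the $SO(8)$ chirality is fixed. The data for the pairs are:

| Pair | $XX$ | $WW$ | $XW$ | $XY$ | $WY$ | $YY$ |
|---|---|---|---|---|---|---|
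| Number | 1 | 1 | 4 | 8 | 8 | 6 |
| $9K$ | 1 | 10 | −2 | 0 | 0 | 0 |
| $9v$ | 5 | 17 | −4 | 2 | −1 | 1 |
| $3b$ | −1 | −1 | −1 | 0 | 0 | 2 |

Summing over pairs gives $\sum b\,\eta_W=\frac{14}3$, $\sum v\,\eta_Y=\frac49$ and $\sum v\,\eta_W=\frac{68}9$.

For the quadruples, fix a pair $XX$, $WW$ or $XW$ and sum over its fifteen completions. The sum of $\eta_Y$ is $-1$ in each case, while that of $\eta_W$ is $-1$, $15$ and $-5$ respectively. Hence $\sum K_{IJKL}\eta_Y=-\frac13$ and $\sum K_{IJKL}\eta_W=21$. Also $K_{XXWW}=\frac13$ and $K_{YYYY}=0$. It follows that

$$\sum b\langle N\rangle=8J^2,\qquad\sum v\langle V\rangle=\tfrac23G^2+\tfrac{136}3J^2,\qquad\sum K\langle Q\rangle=\tfrac32G^2+42J^2.$$

The expectation value of (A.2) is therefore $-\frac12G^2-14J^2$. Inserting this and (A.3) into (A.1) gives

$$\langle\mathcal L_4\rangle=-16\,\mathrm{tr}S^2+\tfrac13G^2-\tfrac83J^2,$$

which is the third row.
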